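\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{avg}{Averaging Lemma}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bba}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of velocity averaging for general symbols]
{Velocity averaging, finite differences\\ and a short proof of the Tadmor--Tao lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the averaging lemma of Tadmor and Tao for equations
$\op(\nabla_x,v)f=\partial_v g$ whose symbol has the truncation property. At each frequency the
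average splits into logarithmically many pieces, and H\"older's inequality bounds them directly.
Weak-type estimates, Lorentz duality, real interpolation and multiplier theorems are not needed.
The $L^q$-bound on the derivative of the symbol, which the original argument takes for granted,
follows from a finite difference formula. Counterexamples show that the printed statement has to be
amended in two places, and we prove it with these amendments.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
We consider the averages $\overline f(x):=\int f(x,v)\phi(v)\,dv$, $\phi\in C_0^\infty(I)$, of
solutions to
\begin{equation}\label{eq:kin}
\op(\nabla_x,v)f(x,v)=\partial_v g(x,v)\quad\hbox{in }\mathcal D'(\R^d\times I).
\end{equation}
Here $I$ is a bounded open interval, and the symbol $\op(i\xi,v)$ is a polynomial in $\xi$ of degree
$\le k$ with coefficients smooth on $\overline I$. The main result of Tadmor and Tao,
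\cite[Averaging Lemma 2.3]{TT07}, concerns symbols which have the \emph{truncation property},
recalled below, and which satisfy, for all $\delta>0$ and all large $|\xi|$,\footnote{The constants
implicit in $\lesssim$ and $\sim$ may depend on the symbol, the exponents, and any fixed balls and
bump functions. They never depend on $f$, $g$, $\xi$, $v$ or the scales $J$, $\delta$. We write
$X\lessapprox Y$ if $X\le C_\eps J^\eps Y$ for every $\eps>0$.}
\begin{gather}
|\Omega(\xi;\delta)|\lesssim\Big(\frac{\delta}{|\xi|^\beta}\Big)^\alpha,\qquad
\Omega(\xi;\delta):=\{v\in I:\ |\op(i\xi,v)|\le\delta\},\label{eq:nondeg}\\
|\op_v(i\xi,v)|\lesssim|\xi|^{\beta\lambda}\delta^\mu\quad\hbox{for }v\in\Omega(\xi;\delta),
\label{eq:link}
\end{gather}
with $\alpha,\beta>0$, $\lambda\ge0$ and $\mu\in[0,1]$. For $f\in W^{\sigma,p}$ and $g\in L^q$ it
asserts that $\overline f\in W^{s,r}_{loc}$ when $s<(1-\theta)\sigma+\theta\beta(2-\mu-\lambda)$, where
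\begin{equation}\label{eq:theta}
\theta:=\frac{\alpha/p'}{\alpha(1/p'-1/q')+2-\mu},\qquad
\frac1r:=\frac{1-\theta}p+\frac\theta q.
\end{equation}

The proof given in Section \ref{sec:avg} runs as follows. Let $u_\delta$ be the part of the average
which comes from $|\xi|\sim J$ and $|\op|\sim\delta J^\beta$. This one function can be computed either
from $f$ or from $g$, so it is bounded both in $L^p$ and in $L^q$. In H\"older's inequality,
\[
\|u_\delta\|_{L^r}\le\|u_\delta\|_{L^p}^{1-\theta}\|u_\delta\|_{L^q}^\theta,
\]
the powers of $\delta$ cancel. No decay in $\delta$ is required, because the levels
$\delta<J^{-M}$ are negligible for large $M$ and only $O(\log J)$ levels remain.

The decomposition is that of \cite{TT07}, and so is the balance between the two bounds. We dispense
with the machinery used there to combine them: the reduction to weak $L^r$, the duality with
$L^{r',1}$, the testing against sets, and the perturbation of \eqref{eq:nondeg} which makes an
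infinite sum over $\delta$ converge. A measure $g$ is handled by Minkowski's inequality, without a
detour through negative Sobolev spaces.

The new ingredient concerns the $L^q$-bound. In \cite{TT07} the multiplier $\op_v$ is treated as a
constant of the size given by \eqref{eq:link}. A pointwise bound, however, controls a multiplier only
on $L^2$. For $q<2$ and $\mu>0$ no further argument is given there, and we know of none elsewhere for
general symbols. We observe that $\op_v$ is, up to a negligible error, a linear combination of
\emph{values} of $\op$ at nearby velocities, and that the truncation property already controls these.

The printed statement needs two amendments; without either of them it is false, as we show in Section
\ref{sec:ex}. First, the factor $2-\mu-\lambda$ must be capped at $1$. This changes nothing when
$\lambda+\mu\ge1$, and the other case occurs only if $|\op|\gtrsim|\xi|^\beta$ for all $v$. Second,
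the norms of $f$ and $g$ must in general be global in $x$. They are global in the proof in
\cite{TT07}, but local in the statement. In Section \ref{subsec:local} we recover the local statement
for convection-diffusion symbols and $q\le p$, the setting of all the applications to nonlinear
equations in \cite{TT07}. For those symbols, $C^1$ coefficients suffice.

\section{The averaging lemma}\label{sec:avg}

The smoothing of velocity averages was discovered for transport equations, \cite{Ag84,GLPS88}.
DiPerna, Lions and Meyer, \cite{DLM91}, treated $p\ne q$ by cutting frequency space according to the
size of the symbol and interpolating, and Lions, Perthame and Tadmor, \cite{LPT94}, applied this
theory to conservation laws. The extension to general symbols in \cite{TT07} was taken further in
\cite{GH18,GL19,Ge21,GST20}. The last three of these works split the average into parts which lie in
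different spaces and conclude by real interpolation. For the factor $\op_v$ of a convection-diffusion
symbol, Gess, \cite{Ge21}, invokes the Marcinkiewicz multiplier theorem and obtains exponents which do
not involve $\mu$. Nariyoshi, \cite{Na20}, points out that pointwise bounds on $\op_v/\op$ are
insufficient outside $L^2$, and proves compactness results with Lizorkin's multiplier theorem. Erceg,
Karlsen and Mitrovi\'c, \cite{EKM25}, do without \eqref{eq:link}, at the price of a lower order of
regularity. The short commutator and energy proofs of \cite{JLT22,AL20} concern first-order transport.

\subsection{Truncated symbols}\label{subsec:trunc}

\begin{definition}[\cite{TT07}]
The symbol $\op$ has the \emph{truncation property} if, for every $\psi\in C_0^\infty(\C)$ and
$1<a<\infty$, the functions $\psi(\op(i\xi,v)/\delta)$ are $L^a$-multipliers, uniformly in $\delta>0$
and $v\in I$.
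\end{definition}

Assume this property together with \eqref{eq:nondeg} and \eqref{eq:link}. Fix a ball $B\subset\R^d$
and an exponent $M>0$. For a large frequency $J$ and a level $\delta\ge J^{-M}$, put
\[
\ell(\xi,v):=J^{-\beta}\op(i\xi,v),\qquad K:=J^{\beta(\lambda+\mu-1)_+},\qquad t:=\min(\delta,1).
\]
For $|\xi|\sim J$ the hypotheses then give
\begin{equation}\label{eq:hyp}
\big|\{v\in I:\ |\ell|\lesssim\delta\}\big|\lesssim t^\alpha,\qquad
|\ell_v|\lesssim K\delta^\mu\ \hbox{ wherever }|\ell|\lesssim\delta.
\end{equation}
Let $\chi_J(\xi):=\chi(\xi/J)$, where $\chi$ is a bump function which equals $1$ on
$\frac12\le|\xi|\le2$ and is supported in $\frac14\le|\xi|\le4$.

A family of multipliers $m(\xi,v)$ is said to have \emph{size} $S$ if
$\sup_v\|m(D,v)\|_{L^a\to L^a}\lessapprox S$ for each $1<a\le2$. Sizes multiply under products.
Truncations $\psi(\ell/\delta)$ have size $1$, and $\chi_J(\xi)\xi^\gamma$ has size $J^{|\gamma|}$ by
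Young's inequality. We write
\[
\A[m]F:=\int_I m(D,v)F(\cdot,v)\,dv .
\]
The first lemma is essentially \cite[Lemma 2.1]{TT07}, which goes back to \cite{DLM91}.

\begin{lemma}[Averages of multipliers]\label{lem:basic}
Let $m$ have size $S$ and vanish unless $J/4\le|\xi|\le4J$ and $|\ell|\le2\delta$. Then
\[
\|\A[m]F\|_{L^a(\R^d)}\lessapprox S\,t^{\alpha/a'}\|F\|_{L^a(\R^d\times I)},\qquad1<a\le2.
\]
The same holds for $a=1$ and finite measures $F$, with $L^1(B)$ on the left.
\end{lemma}

\begin{proof}
On $L^2$ the norm of $\A[m]$ is $\lessapprox St^{\alpha/2}$, by Plancherel's theorem, Cauchy--Schwarz
in $v$ and \eqref{eq:hyp}. On $L^b$, $1<b<a$, it is $\lessapprox S$, by Minkowski's inequality. The
Riesz--Thorin theorem bounds the norm on $L^a$ by
$St^{\alpha/a'-\alpha/b'}\le St^{\alpha/a'}J^{M\alpha/b'}$, and we take $b$ close to $1$.

For $a=1$, the kernel of $m(D,v)$ is $k_v=m(D,v)[J^d\Phi(J\cdot)]$, where $\Phi$ is a Schwartz function
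with $\widehat\Phi=1$ on $|\xi|\le4$. Hence $\|k_v\|_{L^b}\lessapprox SJ^{d/b'}$. Taking $b$ close to
$1$ gives $\|k_v(\cdot-y)\|_{L^1(B)}\lessapprox S$, which we integrate against $d|F|(y,v)$.
\end{proof}

The second lemma bounds a derivative by nearby values, as in the classical proof of the
Landau--Kolmogorov inequality.

\begin{lemma}[The cost of a velocity derivative]\label{lem:der}
Let $\psi\in C_0^\infty(\C)$ be supported in $|z|\le2$. Then
\[
m_{\psi,\delta}(\xi,v):=\chi_J(\xi)\,\psi\Big(\frac{\ell(\xi,v)}\delta\Big)\phi(v)
\]
has size $1$, and $\partial_vm_{\psi,\delta}$ has size $Kt^{\mu-1}$.
\end{lemma}

\begin{proof}
Only the second claim needs proof. Given $\eps>0$, fix an integer $n\ge(k+M)/\eps$ and set
$h:=cJ^{-\eps}t^{1-\mu}/K$, with a small constant $c>0$. By Lagrange interpolation there are numbers
$c_j$ such that $P'(0)=\sum_{j=0}^nc_jP(j)$ for all polynomials $P$ of degree $\le n$. For
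$v\in\operatorname{supp}\phi$, Taylor's formula therefore gives
\[
h\,\ell_v(\xi,v)=\sum_{j=0}^nc_j\,\ell(\xi,v+jh)+R(\xi,v),
\]
where $R$ is a polynomial in $\xi$ of degree $\le k$ with coefficients $O(h^n)=O(J^{-k-M})$. Thus the
real and imaginary parts of $\chi_JR/\delta$ have size $1$.

Suppose that $|\xi|\sim J$ and $|\ell(\xi,v)|\le2\delta$. Then $|\ell(\xi,\cdot)|\le3\delta$ on
$[v,v+nh]$, since by \eqref{eq:hyp}, for as long as this bound holds, $\ell$ changes by at most
$CnhK\delta^\mu\le Cnc\,\delta<\delta$. Choose $\zeta\in C_0^\infty(\C)$ with $\zeta(z)=z$ for
$|z|\le3$. With the dot product of $\C=\R^2$, the chain rule now reads
\[
h\,\partial_vm_{\psi,\delta}
=\chi_J\,\phi\,\nabla\psi\Big(\frac\ell\delta\Big)\cdot
\bigg[\sum_{j=0}^nc_j\,\zeta\Big(\frac{\ell(\xi,v+jh)}\delta\Big)+\frac R\delta\bigg]
+h\,\chi_J\,\phi'\,\psi\Big(\frac\ell\delta\Big).
\]
Every term on the right has size $1$ by the truncation property, and $\eps$ was arbitrary.
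\end{proof}

\subsection{Averaging for general symbols}\label{subsec:gen}

Let $\Lambda:=(1-\Delta_x)^{1/2}$ and $W^{s,r}:=\Lambda^{-s}L^r$. When $q=1$, we let $L^q$ stand for
the space of finite measures.

\begin{avg}\label{avg}
Let $\op$ have the truncation property and satisfy \eqref{eq:nondeg} and \eqref{eq:link}. Let
$\sigma\ge0$, $1<p\le2$ and $1\le q\le2$, and let $\theta\in(0,1)$ and $r$ be given by
\eqref{eq:theta}. Then for every $\phi\in C_0^\infty(I)$ and every ball $B$, the solutions of
\eqref{eq:kin} obey
\begin{equation}\label{eq:main}
\|\overline f\|_{W^{s,r}(B)}\lesssim\|\Lambda^\sigma f\|_{L^p(\R^d\times I)}+\|g\|_{L^q(\R^d\times I)}
\end{equation}
whenever $0\le s<s_*:=(1-\theta)\sigma+\theta\beta\min(1,\,2-\mu-\lambda)$.
\end{avg}

\begin{proof}
Normalize the right side of \eqref{eq:main} to $1$. The kernel of $\Lambda^{-s}$ is smooth and rapidly
decreasing away from the origin, so it suffices to bound $\Lambda^s\overline f$ in $L^r(B)$ for every
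ball $B$. The low frequencies are bounded in $L^\infty$ by Young's inequality. For large dyadic $J$,
let $P_J$ be the Littlewood--Paley projection to $J/2\le|\xi|\le2J$, and put $f_J:=\Lambda^sP_Jf$ and
$g_J:=J^{-\beta}\Lambda^sP_Jg$. Then
\[
\ell(D,v)f_J=\partial_vg_J,\qquad\|f_J\|_{L^p}\lesssim J^{s-\sigma},\qquad
\|g_J\|_{L^q}\lesssim J^{s-\beta}.
\]
We show that $\|\overline{f_J}\|_{L^r(B)}\lessapprox J^{s-s_*}$, which is summable in $J$.

Take a bump function $\psi_0$ which equals $1$ on $|z|\le1$ and is supported in $|z|\le2$. Set
$\psi(z):=\psi_0(z)-\psi_0(2z)$ and $\delta_0:=J^{-M}$, with $M:=(d+s_*)p'/\alpha$. Then
\[
\overline{f_J}=u_0+\sum_{\delta=2\delta_0,4\delta_0,\dots}u_\delta,\qquad
u_0:=\A[m_{\psi_0,\delta_0}]f_J,\quad u_\delta:=\A[m_{\psi,\delta}]f_J.
\]
Since $|\ell|\lesssim J^k$, only $O(\log J)$ terms are nonzero, and it is enough to bound each of them.
By Bernstein's inequality and Lemma \ref{lem:basic},
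\[
\|u_0\|_{L^\infty}\lesssim J^d\|u_0\|_{L^p}\lessapprox J^{d+s-M\alpha/p'}=J^{s-s_*}.
\]
For the other terms let $\widetilde\psi(z):=\psi(z)/z$, so that
$m_{\psi,\delta}=\delta^{-1}m_{\widetilde\psi,\delta}\,\ell$. Testing the equation against the kernel
of $m_{\widetilde\psi,\delta}$ gives a second formula for the same function,
\begin{equation}\label{eq:two}
u_\delta=\A[m_{\psi,\delta}]f_J=-\delta^{-1}\A[\partial_vm_{\widetilde\psi,\delta}]\,g_J.
\end{equation}
Lemmas \ref{lem:basic} and \ref{lem:der}, with $\delta^{-1}\le t^{-1}$, yield
\begin{equation}\label{eq:pq}
\|u_\delta\|_{L^p(B)}\lessapprox t^{\alpha/p'}J^{s-\sigma},\qquad
\|u_\delta\|_{L^q(B)}\lessapprox t^{\alpha/q'-(2-\mu)}KJ^{s-\beta}.
\end{equation}
The definition of $\theta$ says that $(1-\theta)\alpha/p'+\theta(\alpha/q'-2+\mu)=0$. Hence, by
H\"older's inequality,
\[
\|u_\delta\|_{L^r(B)}\le\|u_\delta\|_{L^p(B)}^{1-\theta}\|u_\delta\|_{L^q(B)}^\theta
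\lessapprox J^{s-(1-\theta)\sigma}\big(KJ^{-\beta}\big)^\theta=J^{s-s_*}.\qedhere
\]
\end{proof}

The proof is now complete. For a given $s$ it uses finitely many $v$-derivatives of the coefficients.
The rest of the paper compares the result with the statements in \cite{TT07}.

\begin{rem}[Homogeneous symbols]
In \cite[Averaging Lemma 2.2]{TT07} the symbol is homogeneous of degree $k$, the bounds
\eqref{eq:nondeg} and \eqref{eq:link} are assumed for $|\xi|=1$, and the truncation property is imposed
on $\op(i\xi/|\xi|,v)$. Take this last symbol for $\ell$, with $K:=1$ and
$g_J:=|D|^{-k}\Lambda^sP_Jg$. The remainder $R$ becomes a polynomial in $\xi/|\xi|$, and nothing else
changes. We obtain \eqref{eq:main} for $s<(1-\theta)\sigma+\theta k$, the regularity asserted there.
\end{rem}

\begin{rem}[The case $\lambda+\mu<1$]\label{rem:ell}
Here \eqref{eq:hyp} holds even with $J^{\beta(\lambda+\mu-1)}=o(1)$ in place of $K$. By
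\eqref{eq:nondeg} we can fix $\delta_1>0$ so that $\{v:|\ell|\le2\delta_1\}$ is never all of $I$. For
large $J$, the bound $|\ell|\le\delta_1$ at one velocity would force $|\ell|\le2\delta_1$ on all of
$I$. Thus $|\ell|>\delta_1$ throughout, $u_0$ vanishes, and only levels with $t\sim1$ occur. The second
bound in \eqref{eq:pq} then gives, in addition to \eqref{eq:main}, that $\overline f\in W^{s,q}_{loc}$
for all $s<\beta$.
\end{rem}

\subsection{Local averaging for first and second order symbols}\label{subsec:local}

For convection-diffusion symbols the multipliers become ordinary bump functions after a linear change
of variables, a device used in \cite[\S2.4]{TT07} to verify the truncation property. This allows us to
localize. The condition $q\le p$ below serves the same purpose in \cite{GL19}.

\begin{cor}\label{cor:local}
Let $\op(i\xi,v)=i\bba(v)\cdot\xi+\langle\bbb(v)\xi,\xi\rangle$ satisfy \eqref{eq:nondeg} and
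\eqref{eq:link}, where $\bba,\bbb\in C^1(\overline I)$ are real and $\bbb=\bbb^\top\ge0$. Then the
conclusion of Averaging Lemma \ref{avg} holds. If $q\le p$, then for the same $s$ and $r$,
\[
\|\overline f\|_{W^{s,r}(\frac12B)}\lesssim\|f\|_{W^{\sigma,p}(3B\times I)}+\|g\|_{L^q(3B\times I)}.
\]
\end{cor}

\begin{proof}
Smoothness and the truncation property entered only through Lemma \ref{lem:der}, whose conclusion we
check directly. Fix $v$, put $\rho:=J^\beta\delta$, and define a positive symmetric matrix $E$ by
\[
|E\xi|^2=J^{-2}|\xi|^2+\rho^{-2}(\bba\cdot\xi)^2+\rho^{-1}\langle\bbb\xi,\xi\rangle.
\]
In the variable $y=E\xi$, both $\xi/J$ and $\ell/\delta=\op/\rho$ are polynomials with bounded
coefficients. The set where $\chi_J\ne0$ and $|\ell|\le2\delta$ lies in $|y|\lesssim1$, and we may
assume that it contains a point $y_0$. On the ball $|y-y_0|\le\frac18$ we have $|\xi|\sim J$ and
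$|\ell|\lesssim\delta$, hence $|\ell_v|\lesssim K\delta^\mu$. As $\ell_v$ is a polynomial in $y$ of
degree $\le2$, its coefficients obey the same bound. Therefore $m_{\psi,\delta}$ and
$K^{-1}t^{1-\mu}\partial_vm_{\psi,\delta}$ are bump functions of $y$, with uniform bounds on their
supports and derivatives. Their kernels have the form $(\det E)^{-1}\Psi(E^{-1}x)$, with $\Psi$ in a
bounded set of Schwartz functions. So they have size $1$, and \eqref{eq:main} follows.

Now let $q\le p$, and take $\eta\in C_0^\infty(3B)$ with $\eta=1$ on $2B$. Then
\[
\op(\eta f)=\partial_v(\eta g)+e,\qquad e=e_0+\nabla_x\cdot e_1,
\]
where $e_0$ and $e_1$ are bounded multiples of $f$ which vanish outside $3B\setminus2B$. Normalize the
local norms of $f$ and $g$, and repeat the proof of Averaging Lemma \ref{avg} for $\eta f$, this time
with $M:=\beta-\gamma$ for a small $\gamma>0$.

Since $q\le p$, we have $r\le p$ and $\theta\le\alpha/p'$, so that $s_*\le\sigma+\alpha\beta/p'$.
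Lemma \ref{lem:basic} gives
\[
\|u_0\|_{L^r(B)}\lesssim\|u_0\|_{L^p}\lessapprox J^{s-\sigma-(\beta-\gamma)\alpha/p'}
\le J^{s-s_*+\gamma\alpha/p'},
\]
which is summable in $J$ if $\gamma$ is small. For $\delta>\delta_0$, the right side of \eqref{eq:two}
acquires the term $\rho^{-1}\A[m_{\widetilde\psi,\delta}]\Lambda^sP_Je$. Here $\rho\ge J^\gamma$, so
$\|E\|\lesssim J^{-\gamma/2}$. The multipliers acting on $e_0$ and $e_1$ are again uniform bump
functions of $y$, up to a factor $O(J^{s+1})$. Their kernels thus have mass $O(J^{-N})$, for every $N$,
outside any fixed neighborhood of the origin. Since $e_0$ and $e_1$ vanish on $2B$, the new term is
$O(J^{-N})$ in $L^p(B)\subset L^q(B)$. As $\theta\in(0,1)$ means $\alpha/q'<2-\mu$, the second bound in
\eqref{eq:pq} is at least $J^{s-\beta}$ and absorbs this term. We conclude as before that
$\Lambda^s(\eta\overline f)$ is bounded in $L^r(B)$, which implies the claim.
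\end{proof}

\section{Counterexamples}\label{sec:ex}

\subsection{The cap on the exponent}
The operator $\op=-\Delta$ has the truncation property, and it satisfies \eqref{eq:nondeg} and
\eqref{eq:link} with $\beta=2$ and any $\alpha,\lambda,\mu$. Choose $\kappa\in C_0^\infty(I)$ with
$\int\kappa'\phi\,dv=1$. Then $f=u(x)\kappa'(v)$ and $g=-\Delta u(x)\kappa(v)$ solve \eqref{eq:kin}, and
$\overline f=u$. So every $u\in W^{\sigma,p}\cap W^{2,q}$ is an average, and Remark \ref{rem:ell} is
sharp up to the endpoint.

In particular, let $d=4$, $(p,q,\sigma)=(2,1,0)$ and $u=J^2U(Jx)$, with $0\ne U\in C_0^\infty$. The data
stay bounded as $J\to\infty$, while on the unit ball $\|u\|_{W^{s,r}(B)}\sim J^{s-2\theta}$. The
estimate therefore fails for $s>2\theta$. Whenever $\lambda+\mu<1$, this threshold equals $s_*$ and is
smaller than the printed exponent $2\theta(2-\mu-\lambda)$.

\subsection{Local norms}
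Neither the restriction on the symbol nor the condition $q\le p$ can be dropped from the local estimate
in Corollary \ref{cor:local}. In both examples $I=(-1,1)$, $B$ is the unit ball, $g=0$, $\sigma=0$ and
$(\lambda,\mu)=(1,0)$. The bump functions $\phi,\kappa\in C_0^\infty(I)$ are nonnegative and equal $1$
near $0$.

(i) \emph{A third-order symbol.} On $\R^2$, the operator $\op=\Delta(\partial_1+v\partial_2)$ satisfies
\eqref{eq:nondeg} and \eqref{eq:link} with $\alpha=1$ and $\beta=3$. In the coordinates
$y=(\xi_1+v\xi_2,\xi_2)$ we have $|y^\gamma\partial_y^\gamma\op|\lesssim|y_1||y|^2\sim|\op|$. Hence all
the functions $y^\gamma\partial_y^\gamma[\psi(\op/\delta)]$ are bounded uniformly in $v$ and $\delta$.
This is the hypothesis of the Marcinkiewicz multiplier theorem, so $\op$ has the truncation property.
For $p=q=2$ we find $s_*=3/4$. However,
\[
f=J^{1/2}\kappa(Jv)e^{iJ(x_2-vx_1)}
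\]
solves $\op f=0$ and is bounded in $L^2_{loc}$, while its average
$J^{-1/2}\widehat\kappa(x_1)e^{iJx_2}$ is unbounded in $W^{s,2}(B)$ as $J\to\infty$, for every $s>1/2$.

(ii) \emph{Transport with $q>p$.} On $\R^{n+1}$, the operator
$\op=\partial_0+v\partial_1+\dots+v^n\partial_n$ has the truncation property, and it satisfies
\eqref{eq:nondeg} and \eqref{eq:link} with $\alpha=1/n$ and $\beta=1$. The equation $\op f=0$ has the
Knapp-type solutions
\[
f=\kappa\Big(\frac vw\Big)\prod_{j=1}^n\kappa\Big(\frac{x_j-v^jx_0}{w^j}\Big),\qquad w\downarrow0.
\]
With $N:=n(n+1)/2$, the local $L^p$-norms of $f$ are $O(w^{(1+N)/p})$. On the box $|x_j|\le cw^j$,
$0\le j\le n$, we have $\overline f\gtrsim w$, so $\|\overline f\|_{L^r(B)}\gtrsim w^{1+N/r}$. A local
estimate, even with $s=0$, would thus require $N\theta(1/p-1/q)\le1/p'$. For $q>p$ we have
$\theta\ge1/(2np')$, and the requirement fails as soon as $(n+1)(1/p-1/q)>4$.

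\end{document}
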